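\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\LARGE Two-sided bounds on the scaling of\\[1ex]
$Z'$ limits at hadron colliders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Upper and lower bounds on the $Z'$ mass limit of a $pp\ (p\bar p)$ collider
are derived in closed form from the limit at a reference collider and its
slope in the luminosity.
They include the complete leading-order QCD evolution.
They hold for arbitrary quark couplings and for all parton densities that
obey stated convexity conditions.
The upper bound also needs one number that limits the gluon contribution.
Apart from this contribution, both bounds are nearly attained.
In an extrapolation from 14 to 100\,TeV, they fix the limit to better than
$\pm1\%$ if the luminosity grows roughly like $s$.
We also find a sufficient luminosity for a given mass reach which contains
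no fitted parameter.
\end{abstract}

The $Z'$ reach of a planned hadron collider is often found by rescaling a
limit $M_0$ known for a c.m. energy $\sqrt{s_0}$ and an integrated
luminosity $L_0$.
Leike \cite{leike} fitted the $q\bar q$ luminosity by
$C\exp(-AM/\sqrt s)$, with $A=32\ (20)$ for $pp\ (p\bar p)$ collisions, and
obtained
\begin{equation}
\label{old}
M^{lim}\approx M_0\sqrt{\frac{s}{s_0}}\,(1+\xi\ln\ell),
\qquad \ell=\frac{L\,s_0}{L_0\,s}.
\end{equation}
This law reproduces complete analyses to about 10\%.
It assumes a common shape for all flavours, ignores the scale dependence of
the parton densities, and has no error bound.

The present standard is a numerical rescaling with a chosen set of parton
densities \cite{reach,ttw}; see \cite{agashe} for a recent application.
Rizzo \cite{rizzo15} found numerically that scaling violations raise the
luminosity needed at 100\,TeV by about 50\%.
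Analytic scaling arguments leave this effect out \cite{liuwang}.
The single-power and saddle-point approximations \cite{sz,bfr} can describe
it through the local slope of the parton luminosity, but they are
approximations and not bounds.
To our knowledge, it has not been determined which values of $M^{lim}$ are
{\it possible} once the reference limit is given.
The question matters because the antiquark densities at large $x$ are poorly
known.

Here we answer it by proving the inequalities (\ref{main}) and
(\ref{window}) below.
They replace the fitted shape by convexity conditions, and so cover a whole
class of densities at once.
Our framework is the Born cross section with leading-order DGLAP evolution
\cite{dglap}, including quark--gluon mixing.
The inequalities involve no further approximation.
As in \cite{leike}, we first take a narrow $Z'$ and define the limit by a
fixed number of lepton pairs.
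Finite widths are treated afterwards.

The number of events for a $Z'$ of mass $M$ is \cite{leike}
\begin{equation}
\label{born}
N=\frac Ls\sum_q c_q\int_\tau^1\frac{dx}{x}
\left[q(x,M)\,\bar q\!\left(\frac\tau x,M\right)
+\bar q(x,M)\,q\!\left(\frac\tau x,M\right)\right],
\qquad \tau=\frac{M^2}{s},
\end{equation}
where the two factors in each product belong to the two hadrons.
The constants
$c_q=\frac{4\pi^2}{3}\frac{\Gamma_{Z'}}{M}Br(l^+l^-)Br(q\bar q)$
describe the model. We use only $c_q\ge0$.
For every parton density $f_i$ we put
\begin{equation}
h_i(u)=x^{-1/2}f_i(x),\qquad u=\ln\frac1x,\qquad
h_i(u)=0\ \mbox{ for }u<0.
\end{equation}
With $y=\ln(1/\tau)$ and $*$ denoting the ordinary convolution,
equation (\ref{born}) becomes
\begin{equation}
\label{rate}
N=\frac Ls\,e^{-y/2}H(y),\qquad
H=\sum_q c_q\,(h_q*h_{\bar q}+h_{\bar q}*h_q).
\end{equation}
We measure the scale $M\ge M_0$ by
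\begin{equation}
\label{adef}
a=\frac{8}{3\pi}\int_{M_0^2}^{M^2}\alpha_s\,\frac{d\mu^2}{\mu^2}
=\frac{32}{21}\ln\frac{\alpha_s(M_0)}{\alpha_s(M)},
\end{equation}
where the last form holds for six flavours.
We write $H(y,a)$ and $H_0(y)=H(y,0)$, and define
\begin{equation}
y_0=\ln\frac{s_0}{M_0^2},\qquad
\nu=\frac{H_0'(y_0)}{H_0(y_0)},\qquad
\Delta=y-y_0=\ln\frac{s\,M_0^2}{s_0\,M^2}.
\end{equation}
The slope $\nu$ will be expressed through the parameter $\xi$ in
equation (\ref{xi}).

We first solve the evolution equation.
The Laplace transform $\hat h(\lambda)=\int e^{-\lambda u}h(u)\,du$ is the
Mellin moment of order $n=\lambda-\frac12$.
The quark anomalous dimension, in units of $\alpha_s/2\pi$, is
$\frac43[\frac32+\frac1{n(n+1)}-2\Psi(n+1)-2\gamma_E]$, where $\Psi$ is the
digamma function.
It is the same for all flavours. Hence, for every model,
\begin{equation}
\label{evol}
\frac{\partial\hat H}{\partial a}=-\phi\,\hat H+\hat G,\qquad
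\phi(\lambda)=\Psi(\lambda+\tfrac12)-\kappa-\frac1{2\lambda^2-\frac12},
\qquad \kappa=\frac34-\gamma_E .
\end{equation}
The function $\phi$ is increasing, and $\phi(\frac32)=0$.
The source term describes gluon splitting,
\begin{equation}
\label{source}
G=\frac38\;p*h_g*\sum_qc_q\,(h_q+h_{\bar q})\ \ge0,\qquad
p(u)=\frac{x^2+(1-x)^2}{2\sqrt x}.
\end{equation}
If $K_a$ is the kernel with $\hat K_a=e^{-a\phi}$, the solution of
(\ref{evol}) is
\begin{equation}
\label{sol}
H(\cdot,a)=K_a*H_0+\int_0^a da'\,K_{a-a'}*G(\cdot,a').
\end{equation}

Gauss's integral for $\Psi$ gives
$\Psi(\lambda+\frac12)-\ln\lambda=\int_0^\infty e^{-\lambda u}
[\frac1u-\frac1{2\sinh(u/2)}]\,du$.
Furthermore, $1/(2\lambda^2-\frac12)$ is the transform of $\sinh(u/2)$.
Therefore, for $\lambda>\frac12$,
\begin{equation}
\label{wdef}
\phi(\lambda)=\ln\lambda-\kappa-\hat w(\lambda),\qquad
w(u)=\frac{\cosh u}{2\sinh(u/2)}-\frac1u .
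\end{equation}
From $u\le2\sinh(u/2)\le u\cosh u$ we get $0\le w\le\sinh(u/2)$, and so
$0\le\hat w\le1/(2\lambda^2-\frac12)$.
Let $j_a(u)=u_+^{a-1}/\Gamma(a)$, which has the transform $\lambda^{-a}$.
The subscript $+$ means that a power vanishes for a negative argument.
Exponentiation of (\ref{wdef}) gives
\begin{equation}
\label{kernel}
K_a=e^{\kappa a}\,j_a*\Big(\delta+a\,w+\frac{a^2}{2}\,w*w+\dots\Big)
\ \ge\ e^{\kappa a}j_a .
\end{equation}
The behaviour $K_a\simeq e^{\kappa a}j_a$ for $u\to0$ is the classical
soft-gluon limit \cite{dglap}, and fractional integrals have appeared in
DGLAP evolution before \cite{frac}.
What we need is that, with the weight $x^{-1/2}$, the remainder is both
{\it positive} for all $u$ and small.

We now state the conditions on the densities.
The first two concern only the reference scale, and only arguments up to some
$Y>\max(y,y_0)$.
\begin{itemize}
\item[(A)] $H_0^{1/k}$ is convex on $(-\infty,Y]$ for some $k\ge1$.
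\item[(B)] $\ln H_0$ is concave there (with $\ln0=-\infty$), and
$\nu>\frac32$.
\item[(C)] At the scales between $M_0$ and $M$, $xg(x)$ does not increase
with $x$, and $G\le\rho H$ at the point $y$, with a constant $\rho\ge0$.
\end{itemize}
The lower bound uses only (A), and the upper bound only (B) and (C).

Condition (A) is mild.
Let us say that a density has order $m$ if $h=j_m*\mu$ with a non-negative
measure $\mu$ on $[0,\infty)$.
These are the multiply monotone functions of \cite{will}, reflected.
Order 1 means that $f(x)/\sqrt x$ does not increase with $x$, and order 2
means that $h$ is convex.
If all quark and antiquark densities have order $m$, then $j_m*j_m=j_{2m}$
gives
\begin{equation}
H_0(y)=\int(y-v)_+^{k}\,d\mu'(v),\qquad k=2m-1,\quad\mu'\ge0.
\end{equation}
Thus $H_0^{1/k}$ is an $L^k$ norm of non-negative convex functions, and is
convex by Minkowski's inequality.
So (A) holds with $k=2m-1$ for {\it all} $Z'$ models simultaneously.

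It suffices that the quark and gluon densities have order $m$ at one lower
scale.
Indeed, leading-order evolution acts by convolution with non-negative kernels
\cite{pos}, which preserves the form $j_m*\mu$.
For example, $x^{-\alpha}(1-x)^\beta$ has order $m$ if
$\alpha\ge\frac m2-1$ and $\beta\ge m-1$.
For $\beta=m-1$, this is true because
$h=e^{(\alpha+1-m/2)u}(2\sinh\frac u2)^{m-1}$ is a power series with
non-negative coefficients starting at $u^{m-1}$.
A larger $\beta$ multiplies $\hat h$ by a positive constant times
$B(\lambda-\alpha-\frac12+m,\beta+1-m)$, which is the transform of a
non-negative function.
Any input made of positive sums of such terms with $\alpha\ge0$ and
$\beta\ge1$ therefore gives $k=3$ at every higher scale.
We use $k=3$ in the numerical bounds.

Condition (B) says that the cross section at fixed mass grows with $s$, with
a local power that does not increase.
Power laws satisfy it, and so does the fit of \cite{leike}, for which
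\begin{equation}
\label{nufit}
\nu=\frac12+\frac{A\,M_0}{2\sqrt{s_0}} .
\end{equation}
To see the size of $\rho$, suppose that the quark--gluon luminosity
$2h_g*\sum c_q(h_q+h_{\bar q})$ is log-concave, and that at $y$ it equals
$RH$ and has a logarithmic slope of at least 5.
Then $G/H\le\frac3{16}\hat p(5)R<R/64$.
In the examples we assume $\rho=\frac14$, which allows $R=16$.

We turn to the lower bound.
A convex function lies above its tangent, so (A) implies
\begin{equation}
\label{tangent}
H_0(y')\ge H_0(y_0)\Big(1+\frac{\nu(y'-y_0)}k\Big)_+^k
\qquad\mbox{for }y'\le Y.
\end{equation}
In particular, $k\le\nu y_0$, because $H_0(0)=0$.
We drop the non-negative source in (\ref{sol}) and insert (\ref{kernel}) and
(\ref{tangent}).
The convolution is done by $j_a*j_{k+1}=j_{k+1+a}$, with the result
\begin{equation}
\label{lower}
\frac{H(y,a)}{H_0(y_0)}\ge F_k\equiv
D_k\Big(1+\frac{\nu\Delta}k\Big)_+^{k+a},\qquad
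D_k=\Big(\frac{k\,e^\kappa}{\nu}\Big)^a\frac{\Gamma(k+1)}{\Gamma(k+1+a)} .
\end{equation}

For the upper bound, (B) gives $H_0(y-u)\le H_0(y_0)e^{\nu(\Delta-u)}$.
The first term of (\ref{sol}) is then at most
$H_0(y_0)e^{\nu\Delta-a\phi}$, where from now on $\phi=\phi(\nu)>0$.
By (C), $e^{-3u/2}h_g(u)=xg(x)$ does not decrease with $u$.
Convolution with non-negative functions preserves this property, so
$G(y-u)\le e^{-3u/2}G(y)$.
Since $\hat K_{a-a'}(\frac32)=1$, the integrand in (\ref{sol}) is at most
$G(y,a')\le\rho H(y,a')$.
The ratio $r(a)=e^{-\nu\Delta}H(y,a)/H_0(y_0)$ thus obeys
$r(a)\le e^{-a\phi}+\rho\int_0^ar(a')\,da'$.
Gronwall's inequality yields
\begin{equation}
\label{upper}
r(a)\le e^{-a\phi}+\rho\int_0^ae^{\rho(a-a')-a'\phi}\,da'
=\frac{\phi\,e^{-a\phi}+\rho\,e^{a\rho}}{\phi+\rho}\equiv U .
\end{equation}

Let $N_0$ be the event number at the reference point.
Equations (\ref{rate}), (\ref{lower}) and (\ref{upper}) give our main result.
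{\it For every $Z'$ model, all $s$ and $L$, all $M\ge M_0$, and all
non-negative densities satisfying (A)--(C),}
\begin{equation}
\label{main}
\ell\,D_k\,e^{-\Delta/2}\Big(1+\frac{\nu\Delta}k\Big)_+^{k+a}
\ \le\ \frac{N}{N_0}\ \le\ \ell\,U\,e^{(\nu-1/2)\Delta}.
\end{equation}

The limit $M^{lim}$ is defined by $N=N_0$.
As always when a mass limit is quoted, $N$ is taken to decrease with $M$.
We set each side of (\ref{main}) equal to one and use
$M=M_0\sqrt{s/s_0}\,e^{-\Delta/2}$.
For the left side, the variable $X=(\Delta+k/\nu)/(2k+2a)$ obeys
$Xe^{-X}=z$, with $z$ given below. We obtain
\begin{equation}
\label{window}
M_k\le M^{lim}\le M_+,
\end{equation}
\begin{align}
M_+&=M_0\sqrt{\frac s{s_0}}\;(\ell\,U)^{1/(2\nu-1)},\label{mplus}\\
M_k&=M_0\sqrt{\frac s{s_0}}\,
\exp\Big\{\frac k{2\nu}+(k+a)W(-z)\Big\},\qquad
z=\frac{k\,\big(\ell D_ke^{k/2\nu}\big)^{-1/(k+a)}}{2\nu(k+a)}.
\label{mk}
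\end{align}
Here $W$ is the principal branch of the Lambert function, and $z\le1/e$ is
required.
Each bound applies if its value is at least $M_0$, and $a$ is evaluated at
that value.
Since $a$ depends on the mass only through a double logarithm, one iteration
is enough in practice.

The slope $\nu$ can be read off from the reference analysis.
Let $\xi=\partial\ln M_0/\partial\ln L_0$.
Differentiation of (\ref{rate}) gives
$1/\xi=2\nu-1-\frac{16\alpha_s}{3\pi}\,\partial_a\ln H$.
The bounds (\ref{lower}) and (\ref{upper}) are equalities at $\Delta=a=0$,
so their derivatives with respect to $a$ enclose $\partial_a\ln H$.
With $\Psi(k+1)-\ln k<1/2k$, this gives
\begin{equation}
\label{xi}
\frac1\xi=2\nu-1+\frac{16\alpha_s(M_0)}{3\pi}\,(\ln\nu-\kappa+\theta),
\qquad -\rho-\hat w(\nu)\le\theta\le\frac1{2k}.
\end{equation}
For LHC limits, with $k=3$ and $\rho=\frac14$, the choice $\theta=0$
determines $\nu$ to $\pm0.02$.
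If the evolution is switched off, both $M_k$ and $M_+$ reduce to the law
(\ref{old}) at first order in $\ln\ell$.

Apart from the gluon term, the bounds cannot be improved appreciably on the
basis of (A) and (B).
First let $H_0$ equal the right side of (\ref{tangent}), which satisfies both
conditions.
The function $F_k$ is log-concave in $y$, with logarithmic slope
$\nu'=(k+a)/(\Delta+k/\nu)$.
For $\nu'>\frac12$, the series (\ref{kernel}) then gives
\begin{equation}
\label{sharp1}
F_k\le\frac{(K_a*H_0)(y)}{H_0(y_0)}\le e^{a\hat w(\nu')}F_k .
\end{equation}
The two sides differ by less than 1\% for $a\le\frac14$ and $\nu'\ge4$.
Next let $H_0$ be proportional to $y_+^k$ below $k/\nu$ and to $e^{\nu y}$
above, joined continuously.
This function also satisfies (A) and (B).
For $y>k/\nu$, we keep only $u<y-k/\nu$ in the convolution and bound the
omitted part of $\hat K_a(\nu)$ with $\hat K_a(\frac32)=1$. We find
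\begin{equation}
\frac{(K_a*H_0)(y)}{H_0(y_0)}\ge
e^{\nu\Delta}\Big[e^{-a\phi}-e^{-(\nu-3/2)(y-k/\nu)}\Big].
\end{equation}
This is the upper bound at $\rho=0$, up to a correction below 0.2\% for the
entries of table~1.

Table~1 shows an extrapolation to 100\,TeV.
For illustration, we take $M_0=6.5$\,TeV at $\sqrt{s_0}=14$\,TeV and
$L_0=3\,{\rm ab}^{-1}$.
All our numbers are direct evaluations of the formulae above, with $\nu$ from
(\ref{nufit}) and $1/\alpha_s(M)=11.2+\frac7{2\pi}\ln(M/{\rm TeV})$.
Between 100 and $500\,{\rm ab}^{-1}$, the limit is fixed to better than
$\pm1\%$. At $30\,{\rm ab}^{-1}$, it is fixed to about $\pm3\%$.
The logarithmic law with the same slope lies outside the allowed interval in
every case.
Doubling $\rho$ would raise $M_+$ by about 0.5\%.

\begin{table}[tbh]
\begin{center}
\begin{tabular}{|l|rrrr|}\hline
$L/{\rm ab}^{-1}$ & 30 & 100 & 200 & 500\\ \hline
lower bound (\ref{mk}), $k=3$ & 38.2 & 43.4 & 45.7 & 48.2\\
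upper bound (\ref{mplus}), $\rho=1/4$ & 40.7 & 44.1 & 46.2 & 49.1\\ \hline
estimate (\ref{central}) & 40.0 & 43.7 & 45.9 & 48.6\\
law (\ref{old}), $\xi=\sqrt{s_0}/(AM_0)$ & 41.3 & 45.1 & 47.3 & 50.1\\
\hline
\end{tabular}
\end{center}
{\small\it {\bf Tab. 1:} $M^{lim}$ in TeV for $pp$ collisions at 100\,TeV,
for the reference point given in the text ($\nu=7.93$).
The bounds are rounded outwards.}
\end{table}

Even the slope can be eliminated from the lower bound.
For $\Delta>0$ and $a>0$, the derivative of $\ln F_k$ with respect to $\nu$
has the sign of $\nu\Delta-a$. So $F_k$ is smallest at $\nu=a/\Delta$.
The ratio $\Gamma(t+1)/(t^{t+1/2}e^{-t})$ decreases with $t$, by Binet's
formula.
Applying this at $t=k$ and $t=k+a$ gives
$F_k\ge(e^{1+\kappa}\Delta/a)^a(1+a/k)^{-1/2}$.
Hence {\it any mass with $M_0<M<M_0\sqrt{s/s_0}$ is within reach if}
\begin{equation}
\label{nolose}
L\ \ge\ L_0\,\frac{s}{s_0}\;e^{\Delta/2}\,\sqrt{1+\frac ak}\;
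\left(\frac{a}{e^{1+\kappa}\Delta}\right)^{a}.
\end{equation}
This statement uses only (A).
It contains no fitted constant, no $Z'$ coupling and no bound on the gluon.
In our example, $169\,{\rm ab}^{-1}$ guarantee a reach of 45\,TeV.
If we know only that $f(x)/\sqrt x$ decreases for every quark and antiquark
($k=1$), then $181\,{\rm ab}^{-1}$ suffice.

Far from $\ell=1$, the interval (\ref{window}) becomes wide, and one would
like to have a central value.
A natural choice is $k=\nu y_0$, for which the right side of (\ref{tangent})
vanishes exactly at the kinematic limit.
Equation (\ref{mk}) then reads
\begin{equation}
\label{central}
M^{lim}\approx\sqrt s\,\exp\{(k+a)W(-z)\},\qquad k=\nu y_0 .
\end{equation}
It corresponds to a parton luminosity $\propto\sqrt\tau\,\ln^k(1/\tau)$.
By (\ref{sharp1}), the kernel $K_a$ preserves this form with $k\to k+a$, up
to the small factor $e^{a\hat w}$.
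Since $(1+t/k)_+^k$ increases with $k$ towards $e^t$, the function $F_k$
increases towards $e^{\nu\Delta}(e^\kappa/\nu)^a\le e^{\nu\Delta}U$.
The rate behind (\ref{central}) therefore always lies within the bounds
(\ref{main}).
Equation (\ref{central}) is an estimate and not a bound.
It needs no more fitted input than (\ref{old}), and it never exceeds
$\sqrt s$.

In table~2, we start from the 14\,TeV limits of \cite{rizzo96} and predict
the limits of the same analysis at 60 and 200\,TeV, for the five models
considered in \cite{leike}.
Here $\ell\approx0.05$, and the guaranteed interval is roughly $\pm15\%$, so
the table tests only the estimate.
Eight of the ten entries are reproduced within 2\%.
The two SSM entries come out 5--6\% too high.
The r.m.s. deviation is 2.7\%.
The law (\ref{old}) gives 5.2\% with the same slope, and 9.3\% with the
universal value $\xi=0.13$ of \cite{leike}.

\begin{table}[tbh]
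\begin{center}
\begin{tabular}{|rr|l|rrrrr|}\hline
$\sqrt s/{\rm TeV}$ & $L/{\rm fb}^{-1}$ & &
$\chi$ & $\psi$ & $\eta$ & $LR$ & $SSM$\\ \hline
14 & 100 & input \cite{rizzo96} & 4.49 & 4.14 & 4.20 & 4.52 & 4.88\\ \hline
60 & 100 & analysis \cite{rizzo96} & 13.3 & 12.0 & 12.3 & 13.5 & 14.4\\
 & & estimate (\ref{central}) & 13.5 & 12.1 & 12.4 & 13.7 & 15.1\\
 & & (\ref{old}), same slope & 13.8 & 12.3 & 12.5 & 13.9 & 15.5\\
 & & (\ref{old}), $\xi=0.13$ & 12.0 & 11.0 & 11.2 & 12.0 & 13.0\\ \hline
200 & 1000 & analysis \cite{rizzo96} & 43.6 & 39.2 & 40.1 & 43.2 & 45.9\\
 & & estimate (\ref{central}) & 43.5 & 38.9 & 39.7 & 43.9 & 48.7\\
 & & (\ref{old}), same slope & 45.3 & 40.3 & 41.2 & 45.7 & 50.9\\
 & & (\ref{old}), $\xi=0.13$ & 39.0 & 36.0 & 36.5 & 39.3 & 42.4\\ \hline
\end{tabular}
\end{center}
{\small\it {\bf Tab. 2:} Published and extrapolated values of $M^{lim}$ in
TeV for ten lepton pairs in $pp$ collisions.}
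\end{table}

The size of the scaling violation can be checked separately.
Our derivation applies equally to $W'$ production, because the kernel does
not depend on the flavour.
Consider the factor $L/L_0$ needed to keep $M/\sqrt s=0.3\ (0.5)$ when going
from 14 to 100\,TeV.
The law (\ref{old}) gives 51.
The bounds (\ref{main}) at $\Delta=0$ give 68--77 (75--84).
The numerical result of \cite{rizzo15}, obtained with NNLO densities, is
74.3 (79.6).

Changes of the efficiency, of a $K$ factor, of the overall coupling strength
or of the required event number only multiply $\ell$.
Higher-order splitting functions and electroweak evolution are not covered by
the proof.
We also stress that $M_0$ and $\nu$ themselves depend on the densities.
The bounds show how little any {\it further} information about the densities
can change the extrapolation.
We have not tested (A)--(C) on the grids of current global fits.

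The narrow width approximation can be dropped.
Suppose that the partonic cross section in a mass window proportional to $M$
is $\omega_q(\hat s/M^2)/M^2$ with $\omega_q\ge0$, and take the densities at
the scale $M$.
The substitution $\hat s=M^2e^v$ leads again to (\ref{rate}), with the factor
$c_q$ replaced by a convolution with $e^{3v/2}\omega_q(e^v)$.
This convolution commutes with $K_a$ and preserves the form $j_{2m}*\mu$, up
to a shift of the support.
Thus (A) follows from the order of the densities as before, and (\ref{main})
holds if (B) and (C) are required of the new $H$.
For $M_Z/M\to0$, this covers the full $\gamma,Z,Z'$ rate in the window, with
interference and any fixed $\Gamma_{Z'}/M$.
It also covers the Drell--Yan background alone.

Finally, the reference point in (\ref{main}) need not be a limit.
If a $Z'$ is discovered, (\ref{main}) also bounds the statistical error
$\delta A_X\propto N^{-1/2}$ of an asymmetry.
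For the same $Z'$ at a collider with $s>s_0$, we have $a=0$ and
$\Delta=\ln(s/s_0)$, so that
\begin{equation}
\Big(\frac s{s_0}\Big)^{3/2-\nu}\le
\frac{L}{L_0}\left(\frac{\delta A_X}{\delta A_{X,0}}\right)^2\le
\Big(\frac s{s_0}\Big)^{3/2}\Big(1+\frac\nu k\ln\frac s{s_0}\Big)^{-k}.
\end{equation}
The right side is a guaranteed precision.
Unlike the corresponding estimate in \cite{leike}, it is not tied to the
range of a fit.

In summary, the scaling of $Z'$ limits with energy and luminosity is confined
between two explicit functions, which include the leading-order scaling
violations and hold for every choice of quark couplings.
Under the stated convexity conditions, they are nearly optimal apart from the
gluon term.
They give a sufficient luminosity without fitted parameters and bounds on
asymmetry errors.
They also suggest a closed-form estimate, which halves the deviation of the
logarithmic law from the published limits in table~2.

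\end{document}
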